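\documentclass[12pt]{iopart}
\usepackage{iopams, amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Non-uniqueness for the Skyrme model]{Regular hyperbolicity, symmetry breaking and non-uniqueness of smooth solutions for the Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Skyrme model on $\mathbb{R}^{1+3}$ is not deterministic, even among $C^\infty$ fields. There are smooth, compactly supported, regularly hyperbolic initial data of arbitrarily small energy which launch a three-parameter family of distinct global smooth solutions. These solutions obey the dominant energy condition, and they are regularly hyperbolic except at the single space-time point where they branch. The data are invariant under rotations, while all but one of the solutions are not. This realises a failure of the Coleman principle of the kind envisaged by Wong. As a corollary, data with more than one smooth evolution are dense in the energy norm among data with sub-threshold velocity, in every topological sector.
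\end{abstract}

\section{Introduction}
A classical field theory is expected to be \emph{deterministic}: for as long as the field remains smooth, its present state should fix its future. For Lagrangian theories of maps there are two standard grounds for this expectation. One is the dominant energy condition, which by Hawking's theorem \cite{HE} prevents anything from emerging out of vacuum. The other is Christodoulou's regular hyperbolicity \cite{Chr}, which gives energy estimates for the difference of two solutions. Wong \cite{Wong} showed that the first does not imply the second. His main example is the Skyrme model \cite{Sky}, which obeys the dominant energy condition \cite{Gib} but ceases to be regularly hyperbolic when the time-like eigenvalue of the strain tensor passes a threshold (see also \cite{CB}). He ended by observing that Cauchy stability can then no longer be used to show that symmetric data have only symmetric solutions.

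The failure of an estimate, however, need not be a failure of uniqueness. The Cauchy problem for Laplace's equation is ill-posed, and yet it has at most one solution. The general theory of loss of hyperbolicity \cite{Met05,LNT} likewise yields instability or non-existence; see also \cite{Spe} for solutions which evolve to a degeneracy. The global results for the Skyrme model, and for its $\mathbb{S}^2$-valued version due to Faddeev, include large hedgehog solutions \cite{Li,Jeo}, small solutions \cite{LLZ}, and perturbations of strictly hyperbolic geodesic solutions \cite{LZZ}. They leave open whether two smooth solutions can have the same data.

In this paper we prove that they can. Theorem \ref{thm:main} below gives a continuum of global $C^\infty$ solutions which coincide outside the future light cone of one point, and which are regularly hyperbolic everywhere except at that point. No singularity forms, and the threshold of \cite{Wong} is touched but never crossed. The common past of the solutions is spherically symmetric, and their futures are not. To our knowledge this is the first example of $C^\infty$ non-uniqueness in the non-characteristic Cauchy problem for a standard relativistic field theory. (The non-unique maximal developments of \cite{ERS} are a global phenomenon, and local uniqueness holds there.)

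The closest precedents are counterexamples in the general theory of partial differential equations. Linear equations with smooth coefficients and without uniqueness go back to Pli\'s \cite{Pli} and Cohen. Colombini, Jannelli and Spagnolo \cite{CJS} found weakly hyperbolic ones, using the parametric resonance introduced in \cite{CDS}. M\'etivier \cite{Met93} produced analytic nonlinear systems with two smooth solutions, by letting one unknown supply the coefficients for another. We borrow both ideas. In those works, however, the equation is designed around the solution; in \cite{CJS} a free potential passes the solution from one frequency to the next. Here the equation is prescribed, and we may choose only the initial data.

The mechanism is as follows. Every solution $a$ of the linear wave equation gives a Skyrme field with values in a great circle. Perturbations normal to the circle propagate slowly where $|\partial_t a|$ is close to $1$. We take $a$ to be a spherical wave whose velocity touches $1$ at the focus, and arrange that infinitely many stages accumulate there from the future. In each stage a pair of very weak pulses moves a small part of the perturbation to a lower frequency, and parametric resonance then amplifies that part. The pulses have no useful effect at first order, and the main computation of the paper, \eref{eq:Q}, identifies their effect at second order. The amplification nearly saturates the energy estimate, which allows us to restore the nonlinear terms.

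The paper is organised as follows. Section \ref{sect:model} reviews the model and states the theorem. Section \ref{sect:bg} describes the background waves and the energy estimates for their perturbations. Section \ref{sect:lin} constructs a solution of the linearised equation which emerges from zero. Section \ref{sect:nl} passes to the full equations and draws some consequences.

\section{The Skyrme model}\label{sect:model}
Let $g=\mathrm{diag}(-1,1,1,1)$, and write $\langle\cdot,\cdot\rangle$ for the Minkowski product of covectors. The Skyrme Lagrangian for $\phi:\mathbb{R}^{1+3}\to\mathbb{S}^3\subset\mathbb{R}^4$ is, in the normalisation of \cite{Wong},
\begin{equation}
L=\frac12\,\partial^\mu\phi\cdot\partial_\mu\phi+\frac14(\partial^\mu\phi\wedge\partial^\nu\phi)\cdot(\partial_\mu\phi\wedge\partial_\nu\phi).
\end{equation}
Its principal symbol, at a covector $\xi$ and a vector $w$ tangent to the target, is
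\[
m(\xi)(w,w)=\langle\xi,\xi\rangle|w|^2+\frac12W^{\mu\nu}\cdot W_{\mu\nu},\qquad W_{\mu\nu}=(\xi_\mu\partial_\nu\phi-\xi_\nu\partial_\mu\phi)\wedge w.
\]
Recall that $t$ is a \emph{time function} if $m(dt)$ is negative definite, and that $X$ is an \emph{observer field} if $m(\xi)$ is positive definite for all $\xi\neq0$ annihilating $X$. The equations are \emph{regularly hyperbolic} where both exist. Here $m(dt)(w,w)\leq-|w|^2$, and for spatial $\xi$
\[
m(\xi)(w,w)\geq(1-|\partial_t\phi|^2)|\xi|^2|w|^2.
\]
So the model is regularly hyperbolic wherever $|\partial_t\phi|<1$. We shall use the corresponding local theory \cite{HKM}. Smooth data which are vacuum outside a compact set and satisfy $|\partial_t\phi|<1$ have a unique smooth local solution. It continues for as long as $|\partial_t\phi|$ stays bounded away from $1$ and the difference from vacuum stays bounded in $H^5\times H^4$.

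\begin{thm}\label{thm:main}
For every $\delta>0$ there are solutions $\phi^\vartheta\in C^\infty(\mathbb{R}^{1+3},\mathbb{S}^3)$ of the Skyrme model, indexed by $\vartheta$ in a ball about $0\in\mathbb{R}^3$, with the following properties.
\begin{enumerate}
\item $\phi^0$ depends only on $t$ and $|x|$, and equals $(1,0,0,0)$ where $||t|-|x||\geq\delta$. Its first derivatives are bounded by $1$, and its energy is at most $C\delta^3$.
\item $\phi^\vartheta=\phi^0$ outside the cone $\{|x|<t\}$. In particular all the $\phi^\vartheta$ have the same Cauchy data at every time $t\leq0$.
\item $|\partial_t\phi^\vartheta|<1$ at every point other than the origin.
\item The $\phi^\vartheta$ are pairwise distinct in every neighbourhood of the origin, and for $\vartheta\neq0$ they are not spherically symmetric.
\end{enumerate}
\end{thm}

Our solutions take values in the equator $\{\phi^4=0\}$. Since this is the fixed set of an isometry, a critical point among maps into the equator solves the full equations. Writing
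\[
\phi=\left(\sqrt{1-z^2}\cos\alpha,\ \sqrt{1-z^2}\sin\alpha,\ z,\ 0\right),
\]
we find
\begin{equation}\label{eq:lag}
\fl 2L=(1-z^2)\langle d\alpha,d\alpha\rangle+\frac{\langle dz,dz\rangle}{1-z^2}+\langle d\alpha,d\alpha\rangle\langle dz,dz\rangle-\langle d\alpha,dz\rangle^2.
\end{equation}
On any open set where $z=0$, the equation for $\alpha$ is $\Box\alpha=0$. The equation for $z$ is
\begin{equation}\label{eq:z}
\partial_\mu(\hat G^{\mu\nu}\partial_\nu z)+\left(\langle d\alpha,d\alpha\rangle-\frac{\langle dz,dz\rangle}{(1-z^2)^2}\right)z=0,
\end{equation}
where $\hat G^{\mu\nu}=((1-z^2)^{-1}+\langle d\alpha,d\alpha\rangle)g^{\mu\nu}-\partial^\mu\alpha\,\partial^\nu\alpha$. Along a solution with $|\partial_t\phi|<1$, we may read \eref{eq:z} as a linear homogeneous wave equation for $z$, with speeds at most $1$.

Thus $(\alpha,z)=(a,0)$ is a solution whenever $\Box a=0$. The linearisation about it decouples into $\Box\beta=0$, for the variation $\beta$ of $\alpha$, and
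\begin{equation}\label{eq:lin}
\partial_\mu(G^{\mu\nu}\partial_\nu z)+\langle da,da\rangle z=0,\qquad G^{\mu\nu}=c\,g^{\mu\nu}-\partial^\mu a\,\partial^\nu a,
\end{equation}
with $c=1+\langle da,da\rangle$. Explicitly,
\begin{equation}\label{eq:G}
\fl G^{00}=-1-|\nabla a|^2,\qquad G^{0i}=a_t\,\partial_ia,\qquad G^{ij}=c\,\delta^{ij}-\partial_ia\,\partial_ja.
\end{equation}
We take for $a$ the spherical wave with a prescribed value $h(t)$ on the axis:
\begin{equation}\label{eq:a}
a(t,x)=\frac1{4\pi}\int_{\mathbb{S}^2}h(t+\Theta\cdot x)\,d\Theta=\frac1{2|x|}\int_{t-|x|}^{t+|x|}h(t')\,dt'.
\end{equation}
Observe that $a_t$ is the mean of $h'$ over $[t-|x|,t+|x|]$. Hence if $|h'|<1$ except at $t=0$, then $|a_t|<1$ except at the origin.

\section{The background and its energy estimates}\label{sect:bg}
\subsection{Stages}
Fix a large integer $n_0$. For $n\geq n_0$ put $t_n=1/n$, $I_n=[t_{n+1},t_n]$, and
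\begin{equation}
\fl \omega_n=n^7,\quad J_n=6n^4,\quad d_n=e^{-\sqrt n},\quad \ell_n=e^{-n^2},\quad \epsilon_n=e^{-n^3},\quad A_n=2^{-n^5}.
\end{equation}
On $I_n$ the perturbation will travel at speed about $\ell_n$ and grow from size $A_{n+1}$ to size $A_n$. Note that $n$ decreases as time advances. Constants $C$ may depend on the number of derivatives involved, but not on $n$ or on the choices made below. We increase $n_0$ finitely many times without comment.

Let $\Gamma_n$ be a smooth $\pi$-periodic function which equals $1$ on $[0,\pi/2]$, rises to $2$ on $[\pi/2,\pi/2+n^{-5}]$, stays there, and falls back to $1$ on $[\pi-n^{-5},\pi]$. Here and below, rises and falls are rescaled copies of one fixed smooth monotone step. Let $\chi_n(\tau)=d_n^{-1}\chi(\tau/d_n)$, where $\chi\geq0$ is a fixed even smooth function supported in $[-1,1]$ with integral $1$.

\begin{defn}\label{def:stage}
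A \emph{stage} on $I_n$ is specified by a time $t_*\in[t_{n+1}+n^{-4},t_{n+1}+n^{-3}]$, an integer $1\leq j\leq J_n$, and a \emph{pulse} $f$. The pulse is either $0$ or one of $\pm f_+$, $\pm f_-$, where
\[
f_\pm(\tau)=\chi_n(\tau-r_0)\pm\chi_n(\tau+r_0),\qquad r_0\in[d_n,1].
\]
The stage prescribes
\begin{equation}\label{eq:h}
h'(t)=1-\frac12\ell_n^2\gamma(t)^2+\epsilon_nf''\left(\frac{t-t_*}{\ell_{n+1}}\right),\qquad t\in I_n,
\end{equation}
with $\gamma$ as follows. It equals $\ell_{n+1}/\ell_n=e^{-2n-1}$ until $t_*+n^{-12}$, and then rises to reach $1$ at $T_0=t_*+2n^{-12}$. From then on $\gamma=\Gamma_n(\theta)$, where $\dot\theta=\omega_n\Gamma_n(\theta)$ and $\theta(T_0)=0$. Let $T_i$ be the time at which $\theta=i\pi$, and call $[T_{i-1},T_i]$ a \emph{cycle}. After $T_j$ we set $\gamma=1$.
\end{defn}

The cycles together last at most $6\pi n^{-3}$, so they fit well inside $I_n$. Also $|\gamma^{(k)}|\leq n^{C_k}$. Near $t_n$ we have $h'=1-\ell_n^2/2$ from both sides, on an interval much longer than $\ell_n$. Consecutive stages therefore join smoothly, and the coefficients of \eref{eq:lin} on $I_n\times\{|x|\leq3\ell_n\}$ depend only on the stage on $I_n$. Similarly, since each cycle begins with a plateau, the coefficients there up to time $T_i$ are the same for all $j\geq i$. On $I_n$ we have
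\begin{equation}\label{eq:flat}
1-h'\geq\ell_{n+1}^2/4,\qquad |\partial_t^k(1-h')|\leq C_ke^{-n^2}.
\end{equation}

In the variable $y=x/\ell_n$, equation \eref{eq:lin} becomes
\begin{equation}\label{eq:L}
\mathcal{L}z:=-z_{tt}+\gamma^2\Delta z-z+\partial_\mu(E^{\mu\nu}\partial_\nu z)+Ez=0.
\end{equation}
On $|y|\leq3$, \eref{eq:a} and \eref{eq:h} show that $a_t-1+\ell_n^2\gamma^2/2$ and $\nabla_xa$ are $O(\ell_n^3n^{C_k})$ in $C^k_{t,y}$; the pulse contributes far less than this. Hence by \eref{eq:G}
\begin{equation}\label{eq:E}
\|E^{\mu\nu}\|_{C^k_{t,y}}+\|E\|_{C^k_{t,y}}\leq C_ke^{-n^2/2}.
\end{equation}
We multiply $E^{\mu\nu}$ and $E$ by a fixed radial cut-off, equal to $1$ on $|y|\leq2$ and supported in $|y|\leq3$, and keep the same notation. Then $\mathcal{L}$ is defined on $I_n\times\mathbb{R}^3$. It commutes with rotations, so it preserves the class of \emph{dipoles}, by which we mean functions of the form $x_1Z(t,|x|)$.

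\subsection{Energy estimates}
Define
\[
\|z(t)\|_{n,s}=\|z(t)\|_{H^{s+1}(dy)}+\|z_t(t)\|_{H^s(dy)},\qquad y=x/\ell_n.
\]
The norms for $n$ and $n+1$ agree up to a factor $e^{C_sn}$. Let $\#(t,t')$ be the number of complete cycles between $t$ and $t'$. The next lemma says that a cycle at most doubles a solution, and that high frequencies are not amplified.

\begin{lem}\label{lem:energy}
Let $\mathcal{L}z=F$ on $I_n$, and let $s\geq0$ be an integer.
\begin{enumerate}
\item For $t,t'\in I_n$, in either order,
\[
\fl \|z(t)\|_{n,s}\leq e^{C_sn}\left(2^{\#(t,t')}\|z(t')\|_{n,s}+\left|\int_{t'}^t2^{\#(t,t'')}\|F(t'')\|_{H^s}\,dt''\right|\right).
\]
If $t,t'\geq T_0$, the factor $e^{C_sn}$ can be replaced by $C_s$.
\item If $F=0$, then
\[
\sup_{I_n}\|z\|_{n,s}\leq n^{C_s}\sup_{I_n}\|z\|_{n,0}+e^{C_sn}\|z(t_{n+1})\|_{n+1,s}.
\]
\item If $F=0$ and the data at $t_{n+1}$ are supported in $|x|\leq\ell_{n+1}/2$, then $z$ is supported in $|x|\leq\ell_{n+1}$ until time $t_*+n^{-12}$, and in $|x|\leq\ell_n/2$ throughout $I_n$. In particular $z$ solves \eref{eq:lin}.
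\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal{E}_s^2$ be the sum, over all $y$-derivatives $w$ of $z$ of order at most $s$, of
\[
\int w_t^2+\gamma^2|\nabla w|^2+w^2-E^{00}w_t^2+E^{ik}\partial_iw\,\partial_kw\ dy.
\]
Since $\gamma\geq e^{-2n-1}$, the quantity $\mathcal{E}_s$ is comparable to $\|z\|_{n,s}$ up to $e^{C_sn}$, and up to $C_s$ after $T_0$. Differentiate the equation, use it to eliminate $z_{tt}$ from the commutators, and multiply by $w_t$. By \eref{eq:E},
\begin{equation}\label{eq:energy}
\left|\frac{d}{dt}\mathcal{E}_s^2-2\gamma\dot\gamma\sum_w\|\nabla w\|_{L^2}^2\right|\leq C_se^{-n^2/3}\mathcal{E}_s^2+C_s\mathcal{E}_s\|F\|_{H^s}.
\end{equation}
The positive and negative parts of $\dot\gamma/\gamma$ each have integral $\log2$ over a cycle, and the initial rise contributes $2n+1$. Gronwall's lemma gives (i).

For (ii) we work after $T_0$, with $s\geq1$. Put $p=w_t-E^{0\nu}\partial_\nu w$. Up to errors $C_se^{-n^2/4}\mathcal{E}_s^2$ we have
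\begin{eqnarray*}
\frac{d}{dt}(\gamma^{-1}\mathcal{E}_s^2)=-\frac{\dot\gamma}{\gamma^2}\sum_w\int w_t^2-\gamma^2|\nabla w|^2+w^2\ dy,\\
\frac{d}{dt}\sum_w\int wp\,dy=\sum_w\int w_t^2-\gamma^2|\nabla w|^2-w^2\ dy.
\end{eqnarray*}
The top order terms therefore cancel in the derivative of $\gamma^{-1}\mathcal{E}_s^2+\dot\gamma\gamma^{-2}\sum_w\int wp$. With $S_s=\sup_{[T_0,t_n]}\|z\|_{n,s}$, integration gives
\[
S_s^2\leq n^{C_s}\left(\|z(T_0)\|_{n,s}^2+S_sS_{s-1}\right)+C_se^{-n^2/4}S_s^2.
\]
For $n$ large in terms of $s$ we absorb the last term, induct on $s$, and use (i) on $[t_{n+1},T_0]$. For the finitely many other $n$, (ii) follows from (i) on enlarging $C_s$.

Finally, \eref{eq:E} bounds the speed of propagation in $y$ by $2\gamma$. As $|I_n|\leq n^{-2}$, this gives (iii).
\end{proof}

\section{Non-uniqueness for the linearised equation}\label{sect:lin}
In this section we drop the subscript from $\omega_n$, $J_n$ and $\epsilon_n$. Lower bounds will come from the pairing
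\begin{equation}
\Sigma(z,\zeta)=\int_{\mathbb{R}^3}\zeta\,G^{0\nu}\partial_\nu z-z\,G^{0\nu}\partial_\nu\zeta\ dx.
\end{equation}
It is conserved when $z$ and $\zeta$ both solve \eref{eq:lin} near the support of $z$. If that support lies in $|x|\leq\ell_n$, then $|\Sigma|\leq C\|z\|_{n,0}\|\zeta\|_{n,0}$. So $z$ must grow if it has a non-trivial pairing with a decaying solution $\zeta$. We first construct $\zeta$, and then use the pulse to create the pairing.

\subsection{Parametric resonance}
\begin{lem}\label{lem:pump}
Consider a stage with $j=J$ and $f=0$. There is a dipole $\zeta$ with $\mathcal{L}\zeta=0$ such that, in the variables $(t,y)$,
\[
\|\zeta(T_J)\|_{n,0}\leq n^C2^{-J},\qquad \partial_1\zeta(t_*,0)=1,
\]
and $|\nabla^2\zeta|+|\nabla\zeta_t|\leq n^C$ for $|t-t_*|\leq n^{-12}$.
\end{lem}
\begin{proof}
For $|k-\omega|\leq1$ let $v(t,k)$ solve $v_{tt}+(\gamma^2k^2+1)v=0$, with $v=2^{-J}$ and $v_t=0$ at $T_J$. On $[T_0,T_J]$ put
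\[
V=e^{-i\theta}\left(\gamma^{1/2}v-i\gamma^{-1/2}v_t/k\right).
\]
Using $\dot\theta=\omega\gamma$ we compute
\[
\dot V=\frac{\dot\gamma}{2\gamma}e^{-2i\theta}\bar V+i\gamma(k-\omega)V+ie^{-i\theta}\gamma^{-1/2}v/k.
\]
Now $\gamma$ rises where $e^{-2i\theta}=-1+O(n^{-5})$ and falls where $e^{-2i\theta}=1+O(n^{-5})$. Hence
\[
\dot V=-\frac{|\dot\gamma|}{2\gamma}\bar V+O\left(1+n^{-5}|\dot\gamma|\right)|V|.
\]
The coefficient of the error has integral $O(1/n)$. Without the error, the backward propagator has norm $\exp\int|\dot\gamma|/2\gamma$, which is attained on real $V$. Since $J$ is even, $V(T_J)=2^{-J}$, and Gronwall's lemma gives
\[
V(t)=\left(1+O(1/n)\right)2^{-J}\exp\int_t^{T_J}\frac{|\dot\gamma|}{2\gamma}.
\]
Each cycle contributes a factor $2$, so $V(T_0)=1+O(1/n)$. The interval $[t_*-n^{-12},T_0]$ has length $O(n^{-5}/k)$, so on it $v=1+O(1/n)$ and $v_t=O(k)$.

Define the dipole
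\[
\zeta_0(t,y)=\int_{||\xi|-\omega|\leq1}v(t,|\xi|)\,\xi_1\sin(\xi\cdot y)\,d\xi.
\]
For $t\geq t_*-n^{-12}$ we have $\|\zeta_0(t)\|_{n,s}\leq n^{C_s}2^{\#(t,T_J)-J}$, and by \eref{eq:E} the same bound holds for $e^{n^2/2}\|\mathcal{L}\zeta_0\|_{H^s}$. Also $\partial_1\zeta_0(t_*,0)\geq2$. Let $\zeta$ solve $\mathcal{L}\zeta=0$ with the data of $\zeta_0$ at $T_J$. Since $\#(t,t'')+\#(t'',T_J)\leq J$, Lemma \ref{lem:energy}(i) gives $\|\zeta-\zeta_0\|_{n,4}\leq e^{-n^2/3}$ for $|t-t_*|\leq n^{-12}$. We conclude by Sobolev embedding and division by $\partial_1\zeta(t_*,0)$.
\end{proof}

\subsection{Transfer to a lower frequency}
Given $K$, call Cauchy data at time $t_n$ \emph{admissible} if they are smooth dipoles supported in $|x|\leq\ell_n/2$ with
\begin{equation}\label{eq:adm}
\|z(t_n)\|_{n,0}\geq A_n,\qquad \|z(t_n)\|_{n,8}\leq n^KA_n.
\end{equation}

\begin{prop}\label{prop:kick}
Let $n$ be large in terms of $K$. For any admissible data at $t_{n+1}$ there is a stage with $j=J$ for which the solution of \eref{eq:lin} satisfies
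\[
\|z(T_J)\|_{n,0}\geq2^Je^{-3n^3}A_{n+1}.
\]
\end{prop}
\begin{proof}
Divide the data by $A_{n+1}$. In this proof $C$ may depend on $K$, and we write
\[
\ell=\ell_{n+1},\qquad \kappa=\ell_{n+1}/\ell_n,\qquad \lambda=1-\ell^2/2,\qquad Y=x/\ell,\qquad R=|Y|.
\]
Spatial derivatives and Sobolev norms refer to $Y$.

\emph{Choice of $t_*$ and $r_0$.} Let $z$ denote the solution without a pulse. Before $\gamma$ begins to rise it is supported in $R\leq1$, and solves the Klein--Gordon equation
\[
z_{tt}=(1-\ell^2/4)\Delta z-\lambda^2z,
\]
which does not involve $t_*$. Thus $\|z\|_{n+1,0}\geq1/C$ and $\|z\|_{n+1,8}\leq n^C$ on the whole interval allowed for $t_*$. Interpolating in $t$ and in $Y$ on that interval gives $1\leq n^C\sup\|z\|_{L^2}^{1/2}$. So we can choose $t_*$ such that $z^0=z(t_*)$ has $\|z^0\|_{L^2}\geq n^{-C}$.

Write $\Delta z^0=Y_1D(R)$ and set
\[
u(R)=\int_{\mathbb{S}^2}(\partial_1\Delta z^0)(R\Theta)\,d\Theta=\frac{4\pi}{3R^2}(R^3D)'.
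\]
Since $z^0$ is supported in the unit ball, $\|z^0\|_{L^2}\leq C\sup|D|\leq C\sup|u|$. Moreover $|u'|\leq n^C$, and $d_n$ is smaller than any power of $1/n$. Hence we can choose $r_0\in[d_n,1]$ with
\begin{equation}\label{eq:u}
|u(r_0)|\geq n^{-C}.
\end{equation}
Let $\zeta$ be given by Lemma \ref{lem:pump} for this $t_*$.

\emph{Expansion in $\epsilon$.} Let $z^f$ be the solution with pulse $f$, and put $\tau=(t-t_*)/\ell$. The pulse adds $\epsilon\ell\rho$ to $a$, where
\[
\rho(\tau,Y)=\frac{f(\tau+R)-f(\tau-R)}{2R}.
\]
This is a smooth solution of the wave equation, supported in $|\tau|\leq R+2$, whose $C^k$ norm is at most $e^{C_k\sqrt n}$. By Lemma \ref{lem:energy}(iii) its support meets that of $z^f$ only when $|\tau|\leq3$. So $z^f=z$ for $\tau\leq-5$, and $\Sigma(z^f,\zeta)$ is constant from $\tau=5$ until time $T_J$. Call this constant $\Sigma_f$.

On $|\tau|\leq5$, $R\leq2$, and in the variables $(\tau,Y)$, equation \eref{eq:lin} has the bilinear form
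\[
\left(1+\langle A,A\rangle\right)\langle dz,d\zeta\rangle-\langle A,dz\rangle\langle A,d\zeta\rangle-\ell^2\langle A,A\rangle z\zeta,\qquad A=\lambda\,d\tau+\epsilon\,d\rho.
\]
Write this as $B_0+\epsilon B_1+\epsilon^2B_2$, and define $P_i$ by $\int\zeta P_iz=-\int B_i(z,\zeta)$ for test functions $\zeta$. Then $P_0=-\partial_\tau^2+(1-\lambda^2)\Delta-\ell^2\lambda^2$. Green's formula gives
\[
\Sigma_f=\Sigma_0+\ell^2\int\!\!\int(\epsilon B_1+\epsilon^2B_2)(z^f,\zeta)\,dY\,d\tau,
\]
where $\Sigma_0$ is the value for $f=0$ and the integral is over $|\tau|\leq5$. Let $z_1$ solve $P_0z_1=-P_1z$ with zero data at $\tau=-5$. It too is supported in $R\leq1$. The remainder $z^f-z-\epsilon z_1$ solves the equation with pulse, with source $-\epsilon^2(P_1z_1+P_2z)-\epsilon^3P_2z_1$. By Lemma \ref{lem:energy}(i), the remainder and its first derivatives are $O(\epsilon^2e^{Cn^2})$ in $L^2$. Therefore
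\begin{equation}\label{eq:exp}
\fl \Sigma_f=\Sigma_0+\epsilon\Lambda(f)+\epsilon^2\ell^2\int\!\!\int B_1(z_1,\zeta)+B_2(z,\zeta)\ dY\,d\tau+O(\epsilon^3e^{Cn^2}),
\end{equation}
with $\Lambda$ linear in $f$.

\emph{The second order term.} Up to coefficients of size $\ell^2e^{C\sqrt n}$, the forms $B_1$ and $B_2$ equal
\begin{eqnarray*}
B_1^0(z,\zeta)=-2\rho_\tau\nabla z\cdot\nabla\zeta+\nabla\rho\cdot(z_\tau\nabla\zeta+\zeta_\tau\nabla z),\\
B_2^0(z,\zeta)=\langle d\rho,d\rho\rangle\langle dz,d\zeta\rangle-\langle d\rho,dz\rangle\langle d\rho,d\zeta\rangle.
\end{eqnarray*}
On $|\tau|\leq5$, both $z-z^0$ and $z_\tau$ are $O(\ell n^C)$ in $H^8$. So, up to $O(\ell e^{C\sqrt n})$ in $H^1$,
\[
P_1z=-\partial_\tau\left(\nabla\rho\cdot\nabla z^0+2\rho\Delta z^0\right).
\]
By the Fourier transform, a function $w$ with zero data at $\tau=-5$ obeys $\|w\|_{H^1}+\|w_\tau\|_{H^1}\leq C\sup\|P_0w\|_{H^1}$ on this interval, uniformly in $\ell$. Hence $z_1$ and $\partial_\tau z_1$ agree up to $O(\ell e^{C\sqrt n})$ in $H^1$ with $z_1^0$ and $\partial_\tau z_1^0$, where
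\[
\partial_\tau z_1^0=-\nabla\rho\cdot\nabla z^0-2\rho\Delta z^0,\qquad z_1^0|_{\tau=-5}=0.
\]
Next, $y=\kappa Y$ and $\zeta(t,0)=0$, so Lemma \ref{lem:pump} gives $\zeta=\kappa(Y_1+O(\kappa n^C))$ in $C^1_{\tau,Y}$. As $\kappa e^{C\sqrt n}\leq e^{-n}$, the integral in \eref{eq:exp} equals $\kappa(Q(f)+O(e^{-n}))$, with
\[
Q(f)=\int\!\!\int B_1^0(z_1^0,Y_1)+B_2^0(z^0,Y_1)\ dY\,d\tau.
\]
This can be evaluated exactly. Integrating by parts in $\tau$ and in $Y_1$,
\begin{eqnarray*}
\int\!\!\int B_1^0(z_1^0,Y_1)&=&\int\!\!\int-2\rho_\tau\partial_1z_1^0+\partial_1\rho\,\partial_\tau z_1^0=-\int\!\!\int\partial_1\rho\,\partial_\tau z_1^0\\
&=&\int\!\!\int\partial_1\rho\,\nabla\rho\cdot\nabla z^0+\partial_1(\rho^2)\Delta z^0.
\end{eqnarray*}
On the other hand $B_2^0(z^0,Y_1)=\langle d\rho,d\rho\rangle\partial_1z^0-\partial_1\rho\,\nabla\rho\cdot\nabla z^0$, and $\langle d\rho,d\rho\rangle=\frac12\Box(\rho^2)$. Adding the two and integrating by parts again, we arrive at
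\begin{equation}\label{eq:Q}
Q(f)=-\frac12\int\!\!\int\rho^2\,\partial_1\Delta z^0\ dY\,d\tau.
\end{equation}

\emph{Choice of the pulse.} We have $\int\rho^2d\tau=(\mathcal{A}_f(0)-\mathcal{A}_f(2R))/2R^2$, where $\mathcal{A}_f(\sigma)=\int f(\tau)f(\tau+\sigma)\,d\tau$. Put $\mathcal{A}=\chi_n*\chi_n$. For $\sigma\geq0$ we have $\mathcal{A}_{f_+}(\sigma)-\mathcal{A}_{f_-}(\sigma)=2\mathcal{A}(\sigma-2r_0)$, which vanishes at $\sigma=0$. Thus
\[
Q(f_+)-Q(f_-)=\frac12\int_0^\infty\mathcal{A}(2R-2r_0)\,u(R)\,dR=\frac14u(r_0)+O(d_nn^C).
\]
The terms $\Sigma_0$ and $\Lambda$ of \eref{eq:exp} cancel in the following combination, and \eref{eq:u} gives
\[
\left|\Sigma_{f_+}+\Sigma_{-f_+}-\Sigma_{f_-}-\Sigma_{-f_-}\right|\geq\epsilon^2\ell^2\kappa\,n^{-C}-\epsilon^3e^{Cn^2}.
\]
So for one of the four pulses $|\Sigma_f|\geq e^{-2n^3-Cn^2}$. Since also $|\Sigma_f|\leq n^C2^{-J}\|z^f(T_J)\|_{n,0}$, the proposition follows.
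\end{proof}

\subsection{The cascade}
\begin{prop}\label{prop:cascade}
If $n_0$ is large, there is a choice of stages for all $n\geq n_0$, and a smooth dipole solution $x_1Z$ of \eref{eq:lin} on $0<t\leq t_{n_0}$, with the following properties. On $I_n$ it is supported in $|x|\leq\ell_n/2$, and for every $s$
\begin{equation}\label{eq:cascade}
\|x_1Z(t_n)\|_{n,0}\geq A_n,\qquad \sup_{I_n}\|x_1Z\|_{n,s}\leq n^{C_s}A_n.
\end{equation}
\end{prop}
\begin{proof}
Take admissible data at $t_{n+1}$, and choose $t_*$ and $f$ by Proposition \ref{prop:kick}. Note that $A_n/A_{n+1}=2^{5n^4+O(n^3)}$ whereas $J=6n^4$. So $\|z(T_J)\|_{n,0}\geq nA_n$, while $\|z\|_{n,0}\leq A_n$ up to time $T_0$ by Lemma \ref{lem:energy}(i). Let $j$ be the first index with $\|z(T_j)\|_{n,0}\geq nA_n$, and use the stage which stops after $j$ cycles. This does not change $z$ before $T_j$. By Lemma \ref{lem:energy}(i), with its constant factor,
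\[
\sup_{I_n}\|z\|_{n,0}\leq CnA_n,\qquad \|z(t_n)\|_{n,0}\geq nA_n/C\geq A_n.
\]
Lemma \ref{lem:energy}(ii) now gives, with constants independent of $K$,
\begin{equation}\label{eq:rec}
\sup_{I_n}\|z\|_{n,s}\leq n^{C_s}A_n+e^{C_sn}\|z(t_{n+1})\|_{n+1,s}.
\end{equation}
Fix $K=C_8+1$, with $C_8$ as in \eref{eq:rec}, and then take $n_0$ large. By \eref{eq:rec} and Lemma \ref{lem:energy}(iii), the data at $t_n$ are again admissible.

For large $N$, start at $t_N$ with the data $(A_N\psi(x/\ell_N),0)$, where $\psi$ is a fixed smooth dipole supported in the ball of radius $1/2$ with $\|\psi\|_{H^1}=1$. Iterating, we obtain stages and a solution on $[t_N,t_{n_0}]$. Because $e^{C_sn}A_{n+1}/A_n\to0$, the recursion \eref{eq:rec} yields \eref{eq:cascade} with constants independent of $N$. The parameters of each stage range over a compact set. So along a diagonal subsequence $N\to\infty$ the stages converge, and the solutions converge smoothly on each $I_n$. The limit has the stated properties.
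\end{proof}

We now fix these stages, with $n_0\geq10/\delta$, and set $h(0)=0$. By \eref{eq:flat}, $h$ is smooth up to $t=0$ and $h(t)-t$ vanishes there to infinite order. Continue $h$ past $t_{n_0}$, at first linearly, so that it vanishes for $t\geq\delta$ and $-1/2\leq h'\leq1-\ell_{n_0}^2/2$ for $t\geq t_{n_0}$. Then extend it to be odd. The wave \eref{eq:a} vanishes where $||t|-|x||\geq\delta$, its first derivatives are bounded by $1$, and $|a_t|<1$ away from the origin. It defines the solution $\phi^0$, which satisfies (i) and (iii) of Theorem \ref{thm:main}. Applying \eref{eq:flat} on the right half of $[t-|x|,t+|x|]$, we also have
\begin{equation}\label{eq:margin}
-1/2\leq a_t(t,x)\leq1-\ell_{n+1}^2/8\qquad\mbox{for all }t\geq t_{n+1},\ x\in\mathbb{R}^3.
\end{equation}

\section{Non-uniqueness for the Skyrme model}\label{sect:nl}
\subsection{The nonlinear terms}
Write $\alpha=a+\beta$ and $U=(\beta,z)$. By rotational invariance, $U_\vartheta=(0,(\vartheta\cdot x)Z)$ solves the linearised equations for every $\vartheta\in\mathbb{R}^3$. In one stage the energy estimate allows growth by about $2^{6n^4}$, while $A_n^{3/2}$ grows by more than $2^{7n^4}$. We can therefore solve for a correction of size $A_n^{3/2}$, starting from $t=0$. Arguments of this kind are familiar from non-uniqueness for fluids \cite{ABC}.

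\begin{prop}\label{prop:nl}
There is $n_1\geq n_0$ such that, for each $|\vartheta|\leq1$, the equations of \eref{eq:lag} have a smooth solution $(a,0)+U$ on $t\leq t_{n_1}$ for which $U$ is supported in $|x|\leq t$, $|\partial_t\phi|<1$ for $t>0$, and
\begin{equation}\label{eq:err}
\sup_{I_n}\|U-U_\vartheta\|_{n,s}\leq C_s|\vartheta|A_n^{3/2}\qquad(n\geq n_1,\ s\geq4).
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal{D}$ be the diagonal operator formed by $\Box$ and the operator in \eref{eq:lin}. For small $U$ the Euler--Lagrange equations read
\[
\mathcal{D}U=q^{\mu\nu}(t,x,U,\partial U)\,\partial_\mu\partial_\nu U+r(t,x,U,\partial U).
\]
The $q^{\mu\nu}=q^{\nu\mu}$ are symmetric matrices, since the system is variational. They vanish at $(U,\partial U)=0$, and $r$ vanishes there to second order. Both are smooth, with bounds uniform in $(t,x)$.

For large $N$, solve forward from $t_N$ with the data of $U_\vartheta$, and put $w=U-U_\vartheta$. Suppose, as a bootstrap assumption, that $\|w\|_{n,4}\leq A_n$ on the part of each $I_n$ reached so far. Then $U$ is $O(e^{Cn^2}A_n)$ in $C^2$, where we use the equation for $U_{tt}$. By \eref{eq:margin}, $|\partial_t\phi|\leq1-\ell_{n+1}^2/16$ on $I_n$, so the local theory applies. Also $\hat G-G=O(e^{Cn^2}A_n)$, so \eref{eq:z} has speeds at most $2\gamma$ in the variable $y$ on $|y|\leq2$. As in Lemma \ref{lem:energy}(iii), $z$ stays supported in $|x|\leq\ell_n/2$. We may thus replace the second entry of $\mathcal{D}$ by $\mathcal{L}$. Since $\Box\beta=0$ off the support of $z$, the function $\beta$ is supported in $|x|\leq t$.

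On $I_n$, differentiate the equation
\[
\mathcal{D}w-q^{\mu\nu}\partial_\mu\partial_\nu w=q^{\mu\nu}\partial_\mu\partial_\nu U_\vartheta+r
\]
up to $s\geq4$ times in $y$, eliminating $w_{tt}$ from the commutators. By the Moser product and commutator inequalities and \eref{eq:cascade}, the right hand side and the commutators with $q$ are bounded in $L^2$ by
\[
e^{C_sn^2}\left(A_n\|w\|_{n,s}+|\vartheta|^2A_n^2\right).
\]
Here the factor $e^{C_sn^2}$ accounts for all powers of $\ell_n^{-1}$. We use the energy $\mathcal{E}_s^2$ for the second component of $w$, the standard $H^{s+1}\times H^s$ wave energy for the first, and add the usual quadratic terms in $q^{00}$ and $q^{ik}$. These terms, and those involving $\partial q$ in the energy identity, have relative size $e^{Cn^2}A_n$. So, as in \eref{eq:energy}, the only growth beyond a factor $e^{C_sn^2}$ comes from the cycles. With $b_n=\sup\|w\|_{n,s}$ over $I_n$, and $b_N=0$, we obtain
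\[
b_n\leq2^{6n^4}e^{C_sn^2}\left(b_{n+1}+|\vartheta|^2A_n^2\right).
\]
Since $A_{n+1}^{3/2}\leq2^{-7n^4}A_n^{3/2}$, downward induction gives $b_n\leq|\vartheta|A_n^{3/2}$ for $n$ large in terms of $s$. Choose $n_1$ so that this holds for $s=4$ and all $n\geq n_1$. The bootstrap then closes, and the solution exists up to $t_{n_1}$. For larger $s$ the same recursion gives \eref{eq:err}, uniformly in $N$.

Let $N\to\infty$ along a subsequence. We get a smooth solution on $0<t\leq t_{n_1}$ satisfying \eref{eq:err} and the bound above on $|\partial_t\phi|$. On $I_n$, every spatial derivative of $U$ and $U_t$ is $O(e^{Cn^2}A_n)$, and so vanishes faster than any power of $t$. The equation can be solved for $U_{tt}$, so the same holds for all time derivatives. Hence the extension of $U$ by zero to $t\leq0$ is a smooth solution.
\end{proof}

\subsection{Global continuation}
After $t_{n_1}$ the background is uniformly hyperbolic, and what remains is a stability statement like that of \cite{LZZ}. We prove the version we need by Christodoulou's conformal method \cite{Chr86}.

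\begin{lem}\label{lem:global}
For $|\vartheta|$ small, the solution of Proposition \ref{prop:nl} extends smoothly to all $t>0$, with $|\partial_t\phi|<1$ and with $U$ supported in $|x|\leq t$.
\end{lem}
\begin{proof}
Set $t-t_{n_1}\pm|x|=\tan((T\pm\Psi)/2)$ and $\Omega=\cos T+\cos\Psi$. Then $\tilde g=\Omega^2g$ is the metric of the Einstein cylinder, and $\{t\geq t_{n_1}\}$ is the part of $[0,\pi]\times\mathbb{S}^3$ where $\Omega>0$. Put $(\alpha,z)=\Omega(\tilde\alpha,\tilde z)$. Up to a divergence, the Lagrangian \eref{eq:lag} becomes that of two conformal waves $\tilde\alpha$, $\tilde z$, plus half of
\[
\fl -\tilde z^2\langle d\alpha,d\alpha\rangle_{\tilde g}+\frac{\tilde z^2}{1-z^2}\langle dz,dz\rangle_{\tilde g}+\langle d\alpha,d\alpha\rangle_{\tilde g}\langle dz,dz\rangle_{\tilde g}-\langle d\alpha,dz\rangle_{\tilde g}^2.
\]
This expression is smooth across $\Omega=0$ and vanishes to second order in $(\tilde z,d\tilde z)$. Its contribution to the principal symbol carries a factor $\Omega^2$. Multiply it by a cut-off equal to $1$ for $\Omega\geq0$ and to $0$ for $\Omega\leq-\eta$, with $\eta>0$ small. We obtain a system on the whole of $[0,\pi]\times\mathbb{S}^3$. The conformal wave $\tilde a=a/\Omega$ extends smoothly, and $(\tilde a,0)$ solves this system.

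Along $(\tilde a,0)$ the principal part is diagonal. One entry is $\tilde g^{-1}$. The other equals $\Omega^{-2}G$ where $\Omega>0$, and differs from $\tilde g^{-1}$ by $O(\eta^2)$ where $\Omega\leq\eta$. For both entries $T$ is a time function. A common future-directed observer field is $\partial_t$ where $\Omega>0$, by \eref{eq:margin}, and $\partial_T$ where $\Omega<\eta$. By convexity these patch together to a global one. In coordinates transported along it, the system reduces near $(\tilde a,0)$ to a symmetric hyperbolic system on a compact manifold.

By \eref{eq:cascade} and \eref{eq:err}, the data of $U$ at $t_{n_1}$ are $O(|\vartheta|)$ in every Sobolev norm, with fixed compact support. Cauchy stability therefore gives, for small $\vartheta$, a smooth solution on $[0,\pi]\times\mathbb{S}^3$ which is $C^1$-close to $(\tilde a,0)$. Its restriction to $\Omega>0$ is the required extension. The field $\partial_t$ extends smoothly to the cylinder, so $|\partial_t\phi|<1$ follows from \eref{eq:margin}. Finite speed of propagation, first for \eref{eq:z} and then for $\Box\beta=0$ off the support of $z$, gives the support of $U$.
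\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi^\vartheta$ be the solution of Lemma \ref{lem:global}, and $z^\vartheta$ its third component. Only (iv) remains to be shown. By \eref{eq:cascade} and \eref{eq:err},
\[
\|z^\vartheta(t_n)-z^{\vartheta'}(t_n)\|_{n,0}\geq|\vartheta-\vartheta'|A_n-CA_n^{3/2}.
\]
If $\vartheta\neq\vartheta'$ this is positive for all large $n$. Since $(\vartheta\cdot x)Z$ is odd in $x$, the same bound, with $\vartheta'=-\vartheta$, holds for $z^\vartheta(t,x)-z^\vartheta(t,-x)$. So $\phi^\vartheta$ is not spherically symmetric when $\vartheta\neq0$.
\end{proof}

\begin{rmk}
The set on which hyperbolicity degenerates cannot be made smaller. If a solution satisfied $|\partial_t\phi|<1$ at the origin as well, the local theory would make it the only smooth solution with its data. For $\phi^0$ the time-like eigenvalue of the strain tensor, where there is one, is $\langle da,da\rangle$. Its modulus reaches the threshold $1$ of \cite{Wong} only at the origin.
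\end{rmk}

\begin{rmk}
The data in Theorem \ref{thm:main} are invariant under $O(3)\times O(2)$, acting on space and on $(\phi^3,\phi^4)$. Within this symmetry class the Skyrme model is the radial wave equation, and so is globally well-posed. Nevertheless the unique symmetric solution is not the only smooth solution. This is a dynamical failure of the Coleman principle, of the kind suggested at the end of \cite{Wong} by analogy with \cite{KL}. The discussion there concerns the hedgehog class, and we do not decide whether hedgehog data can branch.
\end{rmk}

\begin{rmk}
As the solutions take values in $\mathbb{S}^2$, they also solve the Faddeev model. They remain solutions if one adds to $L$ a multiple of the sextic invariant, which is quadratic in the $3\times3$ minors of $d\phi$. A mass term would change the background equation and is not covered.
\end{rmk}

The profile $h$ is very special, and we do not claim that branching is generic. But the construction takes place in an arbitrarily small region, so no control of the energy can exclude it.

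\begin{cor}
Consider smooth Cauchy data of any degree which are vacuum outside a compact set and satisfy $|\partial_t\phi|<1$. For any $1\leq p<\infty$ and $\eta>0$ there are data of the same kind and degree, within $\eta$ of them in $W^{1,p}\times L^p$, which have a continuum of distinct smooth solutions on a common interval $[0,T]$ with $T<\eta$.
\end{cor}
\begin{proof}
Rotate the target so that $\phi(0,0)=(1,0,0,0)$. Let $\psi(x)$ be a smooth cut-off with values in $[0,1]$, vanishing for $|x|\leq R$, equal to $1$ for $|x|\geq2R$, and with $|\nabla\psi|\leq2/R$. Compose the data with $x\mapsto\psi(x)x$ and multiply the velocity by $\psi$. This changes them by $O(R^{3/p})$, and preserves both the degree and the condition $|\partial_t\phi|<1$. The new data have a smooth solution on some $[0,T]$ with $T<\min(\eta,R/4)$. By the dominant energy condition and Hawking's theorem \cite{Gib,HE}, it is constant on $|x|\leq R-t$. Replace it there by $\phi^\vartheta(t-T/2,x)$, taking $\delta=T/2$. For $0\leq t\leq T$ this field equals the same constant outside $|x|\leq T$, so the result is a smooth solution. Its data at $t=0$ do not depend on $\vartheta$, have the same degree, and differ from the original data by $O(R^{3/p})$. It suffices to take $R$ small.
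\end{proof}

\end{document}
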